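# Short proofs for the power of many colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an $r$-edge colouring of $K_n$, how many vertices can one connect, or merely touch, with the edges of $s$ colours? Alon, Bucić, Christoph and Krivelevich answered both questions approximately. We give short, self-contained proofs of their theorems. In their main theorem, on touching vertices, we replace a combination of Azuma's inequality, Janson's inequality and the Local Lemma by Chernoff's bound and one alteration. We deduce their exponential lower bound for connected subgraphs from a single inequality between power sums. Both proofs cover wider ranges of $s$ than the original ones.

## 1 Introduction

How much does one gain in a Ramsey problem by accepting a few colours in place of one? Alon, Bucić, Christoph and Krivelevich [1] studied two instances of this question, and we refer to their paper for the history of both.

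The first instance goes back to Gerencsér and Gyárfás for one colour, and to Bollobás in general. Let $f(n,r,s)$ be the largest integer such that every $r$-edge colouring of $K_n$ has a connected subgraph on at least that many vertices using at most $s$ colours. Liu, Morris and Prince [5] gave bounds quadratic and exponential in $s$, and asked which is closer to the truth when $r$ is large. The answer, found in [1], is that $f(n,r,s)=\Theta(2^s n/r)$ for $n=\Omega(r)$. We prove it in the following form.

**Theorem 1.1.** *If $1\le s\le\log\log(4r)$, then*
$$2^{s-2}\cdot\frac nr\le f(n,r,s)\le 2^s\left\lceil\frac{2n}{r}\right\rceil .$$
*If $s\le\log\log(4r)-1$ and $n>16r^2(k-1)$, then the lower bound holds even when the subgraph is required to be $k$-connected.*

The lower bound is proved in [1, Theorem 3.5] for $s\le\log\log r-\log(4+3\log\log r)$. That proof repeatedly selects components of comparable size and contracts them, and then analyses a recurrence for the successive size classes. We also contract, but we keep every component and follow one power sum of their sizes, doubling the exponent with each new colour. This removes the size classes and the recurrence. Our treatment of $k$-connectivity also avoids Mader's theorem.

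For larger $s$ the growth is much slower. The next statement contains Theorems 1.2 and 1.3 of [1].

**Theorem 1.2.** *Let $n$ be sufficiently large in terms of $r\ge2$. If $s\le\sqrt r$, then $\Omega(s^2/r)\le f(n,r,s)/n\le O(s^2\log r/r)$. If $\sqrt r\le s<r/2$, then $f(n,r,s)=(1-e^{-\Theta(s^2/r)})n$.*

The second instance extends a clique covering problem of Erdős and Rényi. A set of colours *touches* a vertex if one of them appears on an edge at that vertex. Let $g(n,r,s)$ be the largest integer such that, in every $r$-edge colouring of $K_n$, some $s$ colours touch at least that many vertices. Clearly $f\le g$. Throughout, we write
$$q=\binom{r-s-1}{s}\Big/\binom rs=\binom{r-s}{s+1}\Big/\binom r{s+1}$$
for the probability that a random $s$-subset and a random $(s+1)$-subset of $[r]$ are disjoint, with $q=0$ for $s\ge r/2$. The following is the main result of [1] (Theorem 1.4 there), with two of its ranges enlarged.

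**Theorem 1.3.** *Let $1\le s\le r$, and let $n$ be sufficiently large in terms of $r$. Then*
$$
g(n,r,s)=\begin{cases}
(1+o(1))\,sn/\sqrt r & \text{if } s=o(\sqrt r),\\
\Theta(n) & \text{if } s=\Theta(\sqrt r),\\
\big(1-e^{-\Theta(s^2/r)}\big)n & \text{if } \sqrt r\le s<r/2,\\
\big(1-(1-o(1))q\big)n & \text{if } 0<r/2-s=o\big(\sqrt{r/\log r}\big),\\
\left\lceil\big(1-1/\binom rs\big)n\right\rceil & \text{if } r=2s+1,\\
n & \text{if } s\ge r/2.
\end{cases}
$$

The third case is proved in [1] for $s\ge\sqrt{r\log r}$, and its extension down to $\sqrt r$ is predicted there. We obtain it by applying Markov's inequality to an explicit set system. This system is essentially the one Manas [6] used to bound the number of colours needed to touch every vertex. A related product appears in the work of Bucić, Jain and Sivashankar [2].

Most of the work in [1] goes into the fourth case. Its condition is written there as $s\ge(1-o_r(1))r/2$, and the range actually proved is $r/2-s=o((r/\log r)^{1/3})$ [1, Corollary 2.10]. That proof constructs a random intersecting family and shows that *every* $s$-set is avoided by enough of its members. It does so by comparing an exponentially small probability from the Local Lemma with a still smaller one from Azuma's inequality. We use a sparser version of the same family, let some $s$-sets fail, and add their complements to the family.

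One could also read the condition in [1] as covering all $s<r/2$ with $r/2-s=o(r)$. This stronger assertion is not proved there, but it is true, and we establish it in the appendix. Nothing else depends on the appendix.

### 1.1 Organisation and notation

Section 2 proves Theorem 1.3, and Section 3 proves Theorems 1.1 and 1.2. The new arguments are in Sections 2.3 and 3.1. The other steps were already short, and we reprove them with attribution. Section 4 contains some open problems.

We assume $n\ge2$ and take $[r]$ as the set of colours. We write $\log$ for the logarithm to base two, and asymptotic notation refers to $r\to\infty$. A family is *intersecting* if any two of its members, equal or not, meet.

We use the prime number theorem, the existence of projective planes of prime order, and Chernoff's bound [7, Theorem 2.3]. The last says that a sum $Z$ of independent $[0,1]$-valued random variables with $\mathbb EZ=\nu>0$ satisfies
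$$\mathbb P(Z\ge2\nu)\le e^{-\nu/3}\qquad\text{and}\qquad\mathbb P(Z\le\nu-t)\le e^{-t^2/(2\nu)}\quad(t\ge0).$$

## 2 Covering vertices with few colours

### 2.1 Two general lemmas

Both lemmas come from [1], the second in a weighted form. The first supplies all the lower bounds.

**Lemma 2.1.** *We have $g(n,r,s)\ge(1-q)n\ge(1-e^{-s^2/r})n$. If $s\le\sqrt r$, then also $g(n,r,s)\ge(1-e^{-s/\sqrt r})n$.*

**Proof.** Let $a\ge s$ be an integer. If some vertex sees at most $a$ colours, then the $s$ most frequent colours at it touch at least $1+s(n-1)/a\ge sn/a$ vertices. Otherwise, $s$ random colours miss each vertex with probability at most
$$\binom{r-a-1}{s}\Big/\binom rs\le e^{-s(a+1)/r},$$
so some $s$ colours miss at most this proportion of the vertices. Take $a=s$ for the first claim. For the second, take $a=\lfloor\sqrt r\rfloor$ and use $x\ge1-e^{-x}$. ∎

Call a random set $X\subseteq[r]$ *$\pi$-avoiding* if its possible values form an intersecting family and $\mathbb P(X\cap S=\emptyset)\ge\pi$ for every $s$-set $S\subseteq[r]$.

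**Lemma 2.2.** *If $X$ is $\pi$-avoiding, then*
$$g(n,r,s)\le n-\min_{|S|=s}\ \sum_{A\subseteq[r]\setminus S}\lfloor n\,\mathbb P(X=A)\rfloor\le(1-\pi)n+2^r .$$

**Proof.** Label the vertices of $K_n$ by possible values of $X$, using each value $A$ at least $\lfloor n\,\mathbb P(X=A)\rfloor$ times. Give each edge a colour common to the labels of its ends. Then $S$ touches no vertex whose label is disjoint from $S$. ∎

Since $n$ is large in terms of $r$, the term $2^r$ will be negligible.

### 2.2 Bounds for small $s$

As in [1], we use projective planes, an idea going back to Erdős and Graham [3].

**Proposition 2.3.** *There is a $\big(1-(1+o(1))s/\sqrt r\big)$-avoiding set.*

**Proof.** Choose a prime $p=(1-o(1))\sqrt r$ with $p^2+p+1\le r$. Let $X$ be a uniformly random line of a projective plane of order $p$ whose points lie in $[r]$. Each point lies in $X$ with probability $(p+1)/(p^2+p+1)\le1/p$, so $X$ meets a given $s$-set with probability at most $s/p$. ∎

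### 2.3 Bounds for large $s$

We first deal with the third case of Theorem 1.3. The family below is a slight variant of that in [6, Lemma 3.2].

**Proposition 2.4.** *If $\sqrt r\le s<r/2$, then there is a $2^{-146s^2/r}$-avoiding set.*

**Proof.** If $s>r/9$, a uniformly random $(r-s)$-set works, since $2^{-r}\ge2^{-81s^2/r}$. Otherwise put
$$a=\left\lfloor\frac r{9s}\right\rfloor\ge\frac r{18s},\qquad \ell=\left\lfloor\frac{4s}a\right\rfloor\le\frac{72s^2}r .$$
As $a\le s$, we have $a^2(2\ell+1)\le9sa\le r$. We may therefore regard $[a]^2\times[2\ell+1]$ as a subset of $[r]$.

Let $C_i\subseteq[a]^2$ consist of the pairs having $i$ as a coordinate. Choose $i\in[a]$ and an $(\ell+1)$-set $T\subseteq[2\ell+1]$ uniformly and independently, and let $X=C_i\times T$. Any two of the $C_i$ meet, and so do any two choices of $T$. Hence the values of $X$ form an intersecting family.

Fix an $s$-set $S$. The expected number of its elements in $C_i\times[2\ell+1]$ is at most $2s/a$. By Markov's inequality, with probability at least $1/2$ there are at most $\ell$ of them, and then some choice of $T$ misses all their last coordinates. Thus $\mathbb P(X\cap S=\emptyset)\ge2^{-2\ell-2}\ge2^{-146s^2/r}$. ∎

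For the fourth case we need a $(1-o(1))q$-avoiding set. The key observation is that the complement of an $s$-set meets every set with more than $s$ elements. Such complements can therefore be added freely to an intersecting family of $(s+1)$-sets.

**Lemma 2.5.** *Let $s<r/2$, $\mu>0$ and $0<\delta<1$. Let $\mathcal F$ be a random intersecting family of $(s+1)$-subsets of $[r]$, with repetitions allowed, such that $\mathbb E|\mathcal F|\le\mu/q$. Call an $s$-set* bad *if it is disjoint from fewer than $(1-\delta)\mu$ members of $\mathcal F$. If each $s$-set is bad with probability at most $\beta$, then there is a $\pi$-avoiding set with*
$$\pi=\frac{(1-\delta)\,q}{1+\beta\binom{r-s-1}{s}} .$$

**Proof.** Give weight $1$ to each member of $\mathcal F$, and weight $\mu$ to the complement of each bad set. These sets form an intersecting family, and those disjoint from any given $s$-set have total weight at least $(1-\delta)\mu$. The expected weight of the whole family is at most
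$$\frac\mu q+\mu\beta\binom rs=\frac\mu q\left(1+\beta\binom{r-s-1}s\right).$$
Fix an outcome whose weight is at most this, and choose $X$ with probability proportional to weight. ∎

We now only have to consider one $s$-set at a time.

**Proposition 2.6.** *Let $d=r-2s-1$. If $1\le d=o(\sqrt{r/\log r})$, then there is a $(1-o(1))q$-avoiding set.*

**Proof.** Fix $0<\varepsilon<1/3$. The number of $(s+1)$-sets disjoint from a given $s$-set is $M=\binom{r-s}{s+1}$, and the number disjoint from a given $(s+1)$-set is $D=\binom{r-s-1}{s+1}$. Sample each $(s+1)$-set independently with probability $\varepsilon/D$. Let $\mathcal F$ consist of the sampled sets which meet all other sampled sets. Then $\mathcal F$ is intersecting, and $\mathbb E|\mathcal F|\le\frac\varepsilon D\binom r{s+1}=\mu/q$, where
$$\mu=\frac{\varepsilon M}D=\frac{\varepsilon(r-s)}d\ge\frac{\varepsilon r}{2d}.$$

Fix an $s$-set $S$, and let $W$ be the family of the $M$ sets of size $s+1$ disjoint from $S$. For large $r$ we have $r-s<2(s+1)$, so any two members of $W$ meet.

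First reveal the sampled sets outside $W$. Each of them *blocks* the members of $W$ disjoint from it, of which there are at most $D$. Let $B$ count the blocked members with multiplicity. Then $B/D$ is a sum of independent $[0,1]$-valued variables, and its mean is $\mu$, because each member of $W$ is blocked $\varepsilon$ times on average. So $B\le2\mu D=2\varepsilon M$, except with probability at most $e^{-\mu/3}$.

Suppose $B\le2\varepsilon M$, and reveal the sampled sets in $W$. Those which are not blocked belong to $\mathcal F$, and their number is binomial with mean between $(1-2\varepsilon)\mu$ and $\mu$. It is therefore at least $(1-3\varepsilon)\mu$, except with probability at most $e^{-\varepsilon^2\mu/2}$.

Thus Lemma 2.5 applies with $\delta=3\varepsilon$ and $\beta=2e^{-\varepsilon^3r/(4d)}$. Since $\binom{r-s-1}s=\binom{s+d}d\le r^d$ and $d\log r=o(r/d)$, we have $\beta\binom{r-s-1}s=o(1)$. As $\varepsilon$ was arbitrary, the result follows. ∎

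**Proof of Theorem 1.3.** Lemma 2.1 gives the lower bound in all six cases. In the fifth case we use that $q=1/\binom rs$ and that $g$ is an integer.

The upper bounds in the second and sixth cases are trivial. In the first, third and fourth cases they follow from Lemma 2.2 together with Propositions 2.3, 2.4 and 2.6 respectively, except that $d=0$ is covered by the fifth case. Finally, if $r=2s+1$, apply Lemma 2.2 to a uniformly random $(s+1)$-set. This gives
$$g(n,r,s)\le n-\left\lfloor n\Big/\binom rs\right\rfloor=\left\lceil\left(1-1\Big/\binom rs\right)n\right\rceil .\qquad∎$$

## 3 Connecting vertices with few colours

### 3.1 Very small $s$

To allow contraction, we put weights on the vertices. We write $w(C)$ for the total weight of a set $C$, and we count isolated vertices as components.

**Lemma 3.1.** *Let $t\ge0$ and $p\ge1$ be integers with $2\le2^tp\le\log(4r)$, and let $y>0$. Suppose the vertices of an $r$-edge coloured complete graph have positive weights with*
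$$\sum_v w_v\le4ry\qquad\text{and}\qquad\sum_v w_v^p\ge4ry^p .$$
*Then some set of weight at least $2^ty$ is connected using at most $t$ colours.*

**Proof.** We use induction on $t$. If $t=0$, then $p\ge2$, and some $w_v\ge y$, since otherwise $\sum w_v^p<y^{p-1}\sum w_v\le4ry^p$.

Let $t\ge1$. Then $2p\le\log(4r)$, that is, $4^{p-1}\le r$. Sum the identity
$$w(C)^{2p}=\sum_{(u,v)\in C^2}w_uw_v\,w(C)^{2p-2}$$
over all $r$ colours and all components $C$ of each colour. A pair with $u\ne v$ lies in a component $C$ of the colour of $uv$, and $w(C)^2\ge(w_u+w_v)^2\ge4w_uw_v$. A pair with $u=v$ is counted $r\ge4^{p-1}$ times, each time with $w(C)\ge w_u$. So every ordered pair contributes at least $4^{p-1}w_u^pw_v^p$. Hence the components of some colour satisfy
$$\sum_C w(C)^{2p}\ \ge\ \frac{4^{p-1}}r\Big(\sum_v w_v^p\Big)^2\ \ge\ 4r(2y)^{2p}.$$

Contract each of these components $C$ to a vertex of weight $w(C)$, keeping one edge between each two. The total weight is unchanged, so the induction hypothesis applies with $(t-1,2p,2y)$ in place of $(t,p,y)$. It gives a set of weight at least $2^ty$ connected using at most $t-1$ colours. Undoing the contraction costs one more colour. ∎

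For upper bounds we use *blow-ups*. Given a coloured $K_m$, replace each vertex by a class of at most $\lceil n/m\rceil$ vertices, with $n$ vertices in total. Edges between classes inherit their colours, and edges inside classes are coloured arbitrarily. If no $s$ colours connect more than $h$ vertices of $K_m$, this shows that $f(n,r,s)\le h\lceil n/m\rceil$.

**Proof of Theorem 1.1, first part.** For the lower bound, apply Lemma 3.1 with unit weights, $t=s$, $p=1$ and $y=n/(4r)$.

The upper bound is from [5]. Choose $j$ with $r/2<2^j\le r$, and colour each pair $\{x,x'\}$ in $\mathbb F_2^j$ by $x+x'$. The components formed by $s$ colours are the cosets of their span, so they have at most $2^s$ elements. Now take a blow-up. ∎

For $k$-connectivity, only the first colour needs separate treatment. We split its graph along small separators, using the standard device of charging to the smaller side. We then join the pieces by matchings, as in [1].

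**Proof of Theorem 1.1, second part.** We may assume $k\ge2$. The condition on $s$ forces $r\ge4$. Let $G$ be the graph of a most frequent colour, so $2e(G)\ge n(n-1)/r$. Call a vertex set *large* if it has more than $n/(8r)$ vertices, and note that $n/(8r)>2r(k-1)\ge k$.

Start with the partition $\{V(G)\}$. While some large part $C$ does not induce a $k$-connected subgraph of $G$, take a separator of $G[C]$ with at most $k-1$ vertices, and let $U$ be a smallest component left by its removal. Split $C$ into $U$ and $C\setminus U$. Then $|U|\le|C|/2$, and each vertex of $U$ has at most $k-1$ neighbours in $C\setminus U$.

When a vertex lies in $U$ for the $j$th time, we have $n/(8r)<|C|\le n/2^{j-1}$, so $j\le\log(16r)$. Hence at most $(k-1)n\log(16r)$ edges of $G$ join different parts of the final partition. Its parts $A$ therefore satisfy
$$\sum_A|A|^2\ge n+2e(G)-2(k-1)n\log(16r)\ge\left(1-\frac{\log(16r)}{8r}\right)\frac{n^2}r\ge\frac{13n^2}{16r}.$$
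The parts which are not large contribute at most $n^2/(8r)$, so the large ones contribute at least $2n^2/(3r)$. By Hölder's inequality,
$$\sum_{A\text{ large}}|A|^4\ge\frac1{n^2}\Big(\sum_{A\text{ large}}|A|^2\Big)^3\ge\frac{8n^4}{27r^3}>4r\left(\frac n{2r}\right)^4 .$$

Any two large parts are joined in $K_n$ by a matching with more than $r(k-1)$ edges, and hence by a monochromatic matching with $k$ edges. Give the pair the colour of such a matching. Apply Lemma 3.1 to the resulting complete graph on the large parts, with weights $|A|$, $t=s-1$, $p=4$ and $y=n/(2r)$. We obtain parts of total size at least $2^{s-2}n/r$, connected using at most $s-1$ colours.

Two disjoint $k$-connected graphs joined by a matching with $k$ edges form a $k$-connected graph. So these colours, together with the colour of $G$, make the union of these parts $k$-connected. ∎

### 3.2 Larger $s$

The next two propositions follow [1, Section 3.2], with only cosmetic changes.

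**Proposition 3.2.** *We have $f(n,r,s)\ge(1-e^{-s^2/(2r)})n$.*

**Proof.** Let $U_j$ be a largest set connected using at most $j$ colours, so $|U_0|=1$. Every vertex outside $U_j$ sends at least $j+1$ colours to $U_j$, as otherwise its star would connect a larger set. A random colour therefore attaches it to $U_j$ with probability at least $(j+1)/r$. Thus $n-|U_{j+1}|\le e^{-(j+1)/r}(n-|U_j|)$, and the claim follows by iterating. ∎

**Proposition 3.3.** *If $s\le\sqrt r$ and $n\ge r\ge2$, then $f(n,r,s)=O(s^2\log r/r)\cdot n$.*

**Proof.** We may assume $r\ge36$. Let $m=\lfloor r/(6s)\rfloor\ge1$ and $h=\lceil(s+1)\log r\rceil$, and colour the edges of $K_m$ uniformly and independently. Fix a vertex and $s$ colours. If its component in these colours has more than $h$ vertices, then breadth-first search finds $h$ edges of these colours among the first $hm$ edges it examines. This has probability at most
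$$\binom{hm}h(s/r)^h\le(e/6)^h<r^{-s-1}.$$
There are at most $r^{s+1}$ choices of the vertex and the colours, so in some colouring no $s$ colours connect more than $h$ vertices. Now take a blow-up. ∎

**Proof of Theorem 1.2.** Both lower bounds follow from Proposition 3.2. The first upper bound is Proposition 3.3. The second follows from $f\le g$ and the third case of Theorem 1.3. ∎

## 4 Concluding remarks and open problems

Lemma 3.1 shows where the threshold $\log\log r$ comes from. Each colour doubles the exponent $p$, and the diagonal terms keep up with the others as long as $4^{p-1}\le r$. By Proposition 3.3, the threshold cannot be improved by more than a factor of $1+o(1)$. Our arguments do not determine the best constant in Theorem 1.1. Nor do they settle the conjecture of [1] that the logarithm in Theorem 1.2 is essentially needed.

For large $n$, determining $g$ asymptotically amounts to finding the largest $\pi$ for which a $\pi$-avoiding set exists. Averaging shows that $\pi\le q$, and Proposition 2.6 and the appendix show that this is asymptotically sharp when $0<r/2-s=o(r)$.

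**Question 4.1.** *For fixed $0<c<1/2$ and $s=\lfloor cr\rfloor$, how close to $q$ can $\pi$ be?*

## Appendix: the whole range $r/2-s=o(r)$

This appendix goes beyond what is proved in [1], and it is not needed for Theorems 1.1–1.3. Together with Proposition 2.6, it extends the fourth case of Theorem 1.3 to $0<r/2-s=o(r)$. We select the sets one at a time, using the reweighting idea from Johansson's colouring of triangle-free graphs (see [8, Chapter 13]).

We need Freedman's inequality [4]. Consider a martingale starting at $0$ whose increments have absolute value at most $b$. The probability that its absolute value reaches $t$ at a time when the conditional variances of the increments so far sum to at most $v$ is at most $2e^{-t^2/(2v+2bt)}$.

**Proposition A.1.** *Let $d=r-2s-1$. If $r^{1/3}\le d=o(r)$, then there is a $(1-o(1))q$-avoiding set.*

**Proof.** Keep $\varepsilon,M,D$ from Proposition 2.6. Put $N=\binom r{s+1}$ and $\lambda=M/D=(r-s)/d$, so $\lambda\to\infty$. Since $M=\binom{r-s}d$ lies between $\lambda^d$ and $(e\lambda)^d$, we have
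$$D=\lambda^{(1+o(1))d},\qquad M=D^{1+o(1)},\qquad r=D^{o(1)}.$$

Below, $X$ and $Y$ denote $(s+1)$-sets, and $A$ denotes a set of size $s$ or $s+1$. Let $W_A$ be the family of $(s+1)$-sets disjoint from $A$. Call $Y$ *near* $A$ if $|Y\setminus A|\le d/10$, and *far* otherwise. A near set differs from $A$ in at most $d/5$ elements, so there are at most $(5er/d)^{d/5}=D^{1/5+o(1)}$ near sets. A random member of $W_A$ omits a uniformly random subset of $[r]\setminus A$ of a fixed density at most $1/\lambda$. Hence a far set is disjoint from at most a proportion $\lambda^{-d/10}=D^{-1/10+o(1)}$ of $W_A$.

*The process.* Start with $w(X)=1$ for all $X$, and perform $m=\lceil N\ln D/(D\sqrt\lambda)\rceil$ steps. If $w(W_X)>2D$ for some $X$, the process is *frozen* and the step does nothing. Otherwise the total weight is $D^{-1}\sum_Xw(W_X)\le2N$, and we select at most one set, taking each $Y$ with probability $w(Y)/(2N)$.

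Say that $X$ is *hit* if it is disjoint from the selected set. This has probability $h_X=w(W_X)/(2N)\le D/N\le1/2$. Replace $w(X)$ by $0$ if $X$ is hit, and by $w(X)/(1-h_X)$ otherwise.

The selected sets, counted with repetition, form an intersecting family $\mathcal F$. Each $w(X)$ is a martingale bounded by $(1-D/N)^{-m}=D^{o(1)}$. In particular,
$$\mathbb E|\mathcal F|\le\frac m2=\frac\mu q,\qquad\text{where }\ \mu=\frac{mM}{2N}\ge\frac{\sqrt\lambda\,\ln D}2 .$$

*The process rarely freezes.* Let $Z_A=w(W_A)/|W_A|$, and let $\mathbb E'$ denote expectation given the previous steps. In each step $Z_A$ changes by $\mathbb E'J-J$, where
$$J=\frac1{|W_A|}\sum_{X\in W_A\text{ hit}}\frac{w(X)}{1-h_X}\le D^{o(1)} .$$
Write $J=J_{\rm near}+J_{\rm far}$ according to whether the selected set is near $A$ or far from it.

We have $0\le J_{\rm far}\le D^{-1/10+o(1)}$, and the sum of $\mathbb E'J$ over all steps is at most $D^{o(1)}\cdot mD/N=D^{o(1)}$. So Freedman's inequality applies to the increments $\mathbb E'J_{\rm far}-J_{\rm far}$ with $b,v=D^{-1/10+o(1)}$. Let $\mathcal E$ be the event that, for every $A$, all their partial sums lie in $[-\varepsilon,\varepsilon]$. A union bound shows that $\mathcal E$ fails with probability at most $2^{r+1}\exp(-D^{1/10-o(1)})\le D^{-2}$.

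Each step selects a set near $A$ with conditional probability at most $\rho=D^{1/5+o(1)}/N$, and $m\rho\le D^{-4/5+o(1)}$. Hence the sum of $\mathbb E'J_{\rm near}$ over all steps is $o(1)$. On $\mathcal E$, therefore, every $Z_A$ stays below $1+\varepsilon+o(1)<2$, and the process never freezes.

*Bad sets are rare.* Now take $A$ to be an $s$-set $S$. Selecting $Y$ gives $J\le2w(W_Y)/M\le4/\lambda\le\varepsilon$. The probability that two different steps select sets near $S$ is at most $(m\rho)^2\le D^{-8/5+o(1)}$.

If this does not happen and $\mathcal E$ holds, then $1-2\varepsilon\le Z_S\le2$ throughout. Each step then selects a member of $W_S$ with conditional probability $Z_S\mu/m$, and these probabilities sum to between $(1-2\varepsilon)\mu$ and $2\mu$. Apply Freedman's inequality with $b=1$, $v=2\mu$ and $t=\varepsilon\mu$. The probability that the sum lies in this interval, but fewer than $(1-3\varepsilon)\mu$ steps select a member of $W_S$, is at most $2e^{-\varepsilon^2\mu/6}\le D^{-2}$.

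Thus Lemma 2.5 applies with $\delta=3\varepsilon$ and $\beta=D^{-8/5+o(1)}$. Since $\binom{r-s-1}s\le M=D^{1+o(1)}$ and $\varepsilon$ was arbitrary, the result follows. ∎
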